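\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Marked words and inner deformations]{Marked cyclic words and inner deformations of $A_\infty$-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorem of Sharapov and Skvortsov that the Hochschild (co)cycles of a family of $A_\infty$-algebras survive every inner deformation. The homotopy relations of Cartan calculus used in the original proof are replaced by one identity, obtained by comparing the order of two letters in a cyclic word before and after the differential acts. The argument gives an isomorphism between the deformed and undeformed Hochschild complexes.
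\end{abstract}

\maketitle

\section{Introduction}

Strong homotopy algebras encode consistent interactions in gauge theory and string field theory \cite{Stasheff,Kajiura}. They also govern formal higher-spin gravities \cite{SSgrav} and slightly broken higher-spin symmetry \cite{SSbroken}, where cocycles of the algebra supply invariants such as correlation functions \cite{GSS}. It therefore matters which cocycles persist when an interaction is switched on.

The $A_\infty$-algebras of the last two applications arise by \emph{inner deformation}, a construction due to Sharapov and Skvortsov \cite{SS21}. If an $A_\infty$-structure $m$ depends on parameters, then its partial derivatives are Hochschild cocycles, and any polynomial $\Psi$ in them with respect to the cup product generates a flow of $A_\infty$-structures. A general deformation may destroy Hochschild cycles. The main result of \cite{SS22}, Theorem 7.1 there, is that an inner deformation destroys none. The purpose of this paper is to prove that result directly from the definitions.

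The proof in \cite{SS22} rests on the noncommutative Cartan calculus of \cite{GDT,Getzler}; see also \cite{DTT,FK}. It takes three homotopies from that calculus: one for the product of two contractions, one for the commutator of a contraction with a Lie derivative, and one for the Lie derivative along a cup product. With their help, the Lie derivative $L_\Psi$ is expanded into products of contractions and Lie derivatives, which are then reordered. We need one homotopy and no reordering. Our formula for $L_{A\cup B}$ comes from an equality among four numbers, each of them $0$ or $1$, and a one-step induction then handles every $\Psi$.

We keep the overall strategy of \cite{SS22}, which is to write $L_\Psi$ as a commutator with the differential and to transport cycles by a linear differential equation. Correcting a parameter derivative so that it commutes with the differential is also the idea behind Getzler's Gauss--Manin connection \cite{Getzler}. On homology, our formula for $L_{A\cup B}$ is a known consequence of Cartan calculus. What we add is its proof by counting and the induction built on it. No result from these papers is assumed.

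Sec.~2 describes Hochschild chains as marked words and verifies three standard identities. The counting argument occupies Sec.~3. In Sec.~4 we recall inner deformations, with a short proof of their existence. The invariance theorem is obtained in Sec.~5, for chains (Theorem \ref{main}) and for cochains (Theorem \ref{dual}).

\section{Hochschild chains as marked words}

The ground field $k$ has characteristic zero. For a $\mathbb{Z}$-graded vector space $V$, put
$$
C_\bullet(V)=\bigoplus_{p\geq 1}V^{\otimes p}\,,\qquad C^\bullet(V)=\mathrm{Hom}(C_\bullet(V),V)\,.
$$
Commutators of operators are graded. Each operation below is a sum of expressions built from some cochains and vectors. These symbols start in the order in which they stand in the name of the operation, followed by its arguments, and $\pm$ is the Koszul sign of the permutation that brings them to their places in the expression. This rule is compatible with composition. Hence, if two composite operations produce the same expression, their signs differ only by the Koszul sign of reordering the cochains in their names.

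The composition product \cite{Gerst} and the two-argument brace \cite{Getzler,GV} are
\begin{align*}
(A\circ B)(a_1,\ldots,a_p)&=\sum\pm A(a_1,\ldots,B(\ldots),\ldots,a_p)\,,\\
X\{A,B\}(a_1,\ldots,a_p)&=\sum\pm X(a_1,\ldots,A(\ldots),\ldots,B(\ldots),\ldots,a_p)\,,
\end{align*}
and the Gerstenhaber bracket is $[A,B]=A\circ B-(-1)^{|A||B|}B\circ A$. Given an odd cochain $m$, we set
$$
\delta A=[m,A]\,,\qquad A\cup B=(-1)^{|A|-1}m\{A,B\}\,.
$$
If $|m|=1$ and $m\circ m=0$, then $m$ is an \emph{$A_\infty$-structure}.

Picture the chain $a_0\otimes\cdots\otimes a_p$ as a word written around a circle, with the letter $a_0$ marked. An \emph{arc} is a nonempty run of consecutive letters, specified by its first letter and its length. To \emph{apply} a cochain $A$ to an arc is to replace the arc by the single letter $A(\ldots)$, which is marked if one of its arguments was. A marked word is always turned back into a chain by reading it from the marked letter.

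\begin{definition}\label{ops}
Let $A$ and $B$ be homogeneous cochains.
\begin{enumerate}
\item The \emph{Lie derivative} $L_A$ is the sum over all ways of applying $A$ to an arc. Thus it sends $a_0\otimes\cdots\otimes a_p$ to
\begin{align*}
&\sum\pm\, a_0\otimes\cdots\otimes A(a_{q+1},\ldots,a_r)\otimes\cdots\otimes a_p\\
&\qquad+\sum\pm A(a_{r+1},\ldots,a_p,a_0,\ldots,a_q)\otimes a_{q+1}\otimes\cdots\otimes a_r\,.
\end{align*}
\item The \emph{contraction} $i_A$ applies $A$ to an arc that misses the mark, and then $m$ to an arc in which $A(\ldots)$ comes before the marked letter. Thus it sends $a_0\otimes\cdots\otimes a_p$ to
$$
\sum\pm\, m(a_{r+1},\ldots,A(\ldots),\ldots,a_p,a_0,\ldots,a_q)\otimes a_{q+1}\otimes\cdots\otimes a_r\,.
$$
For the sign rule, the name $i_A$ counts as `$m,A$'.
\item The operator $K(A,B)$ is the sum over all ways of applying $A$ and $B$ to disjoint arcs so that $A(\ldots)$ precedes $B(\ldots)$ in the resulting chain.
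\end{enumerate}
\end{definition}

Up to sign conventions, $L_A$ and $i_A$ are the operators of \cite{Getzler} and \cite[Sec.~4]{SS22}, and $K(A,B)$ consists of the non-nested terms of the operator $L(A,B)$ defined there. The following identities are standard \cite{Getzler,GV}.

\begin{proposition}\label{basic}
For homogeneous cochains $A$, $B$ and an odd cochain $m$,
\begin{gather}
[L_A,L_B]=L_{[A,B]}\,,\label{Lie}\\
(m\circ m)\{A,B\}=\delta(m\{A,B\})+m\{\delta A,B\}+(-1)^{|A|}m\{A,\delta B\}\,.\label{Leib}
\end{gather}
If $m\circ m=0$, then also
\begin{equation}\label{contr}
[L_m,i_A]=-i_{\delta A}\,.
\end{equation}
\end{proposition}

\begin{proof}
In $L_AL_B$, either $B(\ldots)$ is an argument of $A$ or the two arcs are disjoint. Hence $L_AL_B=L_{A\circ B}+K(A,B)+(-1)^{|A||B|}K(B,A)$, which gives \eqref{Lie}.

Sort the terms of $(m\circ m)\{A,B\}$ according to which of $A(\ldots)$ and $B(\ldots)$ are arguments of the inner $m$. The cases `both', `only $A$' and `only $B$' give
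$$
m\circ(m\{A,B\})+m\{m\circ A,B\}+(-1)^{|A|}m\{A,m\circ B\}\,.
$$
The case `neither' gives the terms of $(-1)^{|A|+|B|}m\{A,B\}\circ m$ in which the inserted $m$ lies outside $A$ and $B$, that is,
$$
(-1)^{|A|+|B|}\big(m\{A,B\}\circ m-m\{A,B\circ m\}\big)-(-1)^{|A|}m\{A\circ m,B\}\,.
$$
Adding the two lines yields \eqref{Leib}.

For \eqref{contr}, regard a marked letter $a$ as the element $\varepsilon a$ of $V\oplus\varepsilon V$, where $|\varepsilon|=0$ and $\varepsilon^2=0$ (a standard device, cf.~\cite{Goodwillie}), and extend cochains $\varepsilon$-linearly. The definition of $L$ and the two arguments above work for all cochains of $V\oplus\varepsilon V$ that preserve the degree in $\varepsilon$. One of these is the unary cochain $E=\varepsilon\,d/d\varepsilon$, which keeps the marked letter and kills the others. We have $\delta E=0$ and $i_A=L_{m\{A,E\}}$. By \eqref{Lie} and \eqref{Leib},
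$$
[L_m,i_A]=L_{\delta(m\{A,E\})}=-L_{m\{\delta A,E\}}=-i_{\delta A}\,.\qedhere
$$
\end{proof}

For an $A_\infty$-structure $m$, Eq.~\eqref{Lie} gives $L_m^2=0$. The operator $L_m$ is the Hochschild differential on chains.

\section{The Lie derivative along a cup product}

Let $m$ be an $A_\infty$-structure. If $A$ and $B$ are odd, then $A\cup B=m\{A,B\}$ is odd too, while the operators $i_A$, $i_B$ and $K(A,B)$ are even.

\begin{proposition}\label{key}
If $A$ and $B$ are odd and $\delta A=\delta B=0$, then
\begin{equation}\label{prod}
L_{A\cup B}=[L_m,K(A,B)]+i_AL_B+i_BL_A-i_{[A,B]}\,.
\end{equation}
\end{proposition}

\begin{proof}
We evaluate all operators on a fixed word $a_0\otimes\cdots\otimes a_p$. A \emph{placement} consists of two steps: first $A$ and $B$ are applied to disjoint arcs, and then $m$ is applied to an arc of the new word. Let $\langle c\rangle$ be the chain produced by a placement $c$, with its sign counted from the order $m,A,B,a_0,\ldots,a_p$. Since $m$, $A$ and $B$ are odd, a transposition of two of them in the name of an operator costs a factor $-1$.

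Attach to $c$ four numbers, each equal to $1$ if its condition holds and to $0$ otherwise:
\begin{itemize}
\item[$u$:] $A$ stands to the left of $B$ in the chain obtained after the first step;
\item[$v$:] $A$ stands to the left of $B$ in the final expression $\langle c\rangle$;
\item[$w_A$:] the marked letter is an argument of $m$, and $A(\ldots)$ is an earlier argument of $m$;
\item[$w_B$:] the same with $B$ in place of $A$.
\end{itemize}
The second step changes the left-to-right order in one way only. If $m$ has the marked letter among its arguments, then the earlier arguments move, as a block, from the end of the chain to its beginning. So $u=v$ when $w_A=w_B$. When just one of $A$ and $B$ lies in the block, it stands to the right of the other before the step and to the left of it afterwards. In every case,
\begin{equation}\label{count}
u+w_A=v+w_B\,.
\end{equation}

Multiply \eqref{count} by $\langle c\rangle$ and sum over all placements. By definition,
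$$
\sum u\,\langle c\rangle=L_mK(A,B)\,.
$$
The terms of $i_AL_B$ in which $B(\ldots)$ is an argument of $A$ make up $i_{A\circ B}$, and the other terms are the placements with $w_A=1$. Exchanging $A$ and $B$ costs a sign, so
$$
\sum w_A\langle c\rangle=i_AL_B-i_{A\circ B}\,,\qquad
\sum w_B\langle c\rangle=-i_BL_A+i_{B\circ A}\,.
$$
Next, sort the placements with $v=1$ according to whether $m$ has both $A(\ldots)$ and $B(\ldots)$ among its arguments, only the first, only the second, or neither:
$$
\sum v\,\langle c\rangle=L_{A\cup B}+K(m\circ A,B)-K(A,m\circ B)+N\,.
$$
Here $N$ collects the terms with three disjoint arcs and with $A$ to the left of $B$. In $K(A,B)L_m$, the letter $m(\ldots)$ is an argument of $A$, of $B$, or of neither, whence
$$
K(A,B)L_m=-K(A\circ m,B)+K(A,B\circ m)+N\,.
$$
The cocycle conditions read $m\circ A=-A\circ m$ and $m\circ B=-B\circ m$. Therefore
$$
\sum v\,\langle c\rangle=L_{A\cup B}+K(A,B)L_m\,.
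$$
Since $[A,B]=A\circ B+B\circ A$, these four sums turn \eqref{count} into \eqref{prod}.
\end{proof}

\section{Cup polynomials and inner deformations of families}

Let $t_1,\ldots,t_n$ be formal parameters of even degrees. A \emph{family} of $A_\infty$-structures is an element $m\in C^\bullet(V)[[t_1,\ldots,t_n]]$ of degree $1$ with $m\circ m=0$. The constructions and proofs of Sec.~2 and 3 carry over to power series by multilinearity. The Hochschild complex $C_\bullet(V,m)$ of the family is the space $C_\bullet(V)[[t_1,\ldots,t_n]]$ with differential $L_m$, and its homology is $HH_\bullet(V,m)$. We write $\partial_j=\partial/\partial t_j$ and $X_{(j)}=\partial X/\partial t_j$.

A \emph{cup polynomial} is a homogeneous finite sum
\begin{equation}\label{pol}
\Psi[m]=\sum_{l\geq1}c^{j_1\cdots j_l}\,m_{(j_1)}\cup\cdots\cup m_{(j_l)}\,,\qquad c^{j_1\cdots j_l}\in k[[t_1,\ldots,t_n]]\,,
\end{equation}
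where $1\leq j_1,\ldots,j_l\leq n$ and each monomial is parenthesized in any fixed way. (The sum starts at $l=1$ because $C^\bullet(V)$ contains no unit for the cup product.) Every cup polynomial is odd. Formula \eqref{pol} makes sense for any odd $m$, possibly depending on further even parameters, the cup product being formed with that same $m$.

\begin{proposition}\label{cocycle}
If $m\circ m=0$, then $[m,\Psi[m]]=0$ for every cup polynomial $\Psi$. The same implication holds modulo $s^r$, where $s$ is any even parameter other than $t_1,\ldots,t_n$.
\end{proposition}

\begin{proof}
We have $[m,m_{(j)}]=(m\circ m)_{(j)}$, and $\partial_j$ preserves divisibility by $s^r$. Eq.~\eqref{Leib} carries the conclusion from $A$ and $B$ to $A\cup B$.
\end{proof}

This has two consequences. The first is the existence of inner deformations, stated in \cite[Prop.~4.2]{SS21} and \cite[Th.~6.2]{SS22}. Given a family $m$ and a cup polynomial $\Psi$, take a new parameter $t_0$ of degree $1-|\Psi|$. The equations
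\begin{equation}\label{flow}
\tilde m_{(0)}=\Psi[\tilde m]\,,\qquad \tilde m|_{t_0=0}=m
\end{equation}
determine $\tilde m\in C^\bullet(V)[[t_0,\ldots,t_n]]$ order by order in $t_0$. The cochain $\tilde m\circ\tilde m$ is divisible by $t_0$. If it is divisible by $t_0^r$, then so is its derivative $(\tilde m\circ\tilde m)_{(0)}=[\tilde m,\Psi[\tilde m]]$, and hence it is divisible by $t_0^{r+1}$. Thus $\tilde m\circ\tilde m=0$. The family $\tilde m$ is the \emph{inner deformation} of $m$ generated by $\Psi$.

The second consequence concerns brackets; compare \cite[Prop.~6.1]{SS22}. Let $m$ be a family, $A$ an odd $\delta$-cocycle, and $B=B[m]$ a cup polynomial. For a new parameter $s$ of degree $1-|A|$, we have $(m+sA)\circ(m+sA)\equiv0$ modulo $s^2$. Write $B[m+sA]=B+sB_A+O(s^2)$. By Proposition \ref{cocycle}, the coefficient of $s$ in $[m+sA,B[m+sA]]$ vanishes, that is,
\begin{equation}\label{exact}
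[A,B]=-\delta B_A\,.
\end{equation}

\section{Invariance of Hochschild (co)homology}

We first show that the Lie derivative along a cup polynomial is homotopic to zero.

\begin{proposition}\label{null}
Let $m$ be a family depending on $t_0,\ldots,t_n$, and let $\Psi$ be a cup polynomial \eqref{pol}. Then $L_{\Psi[m]}=[L_m,h_\Psi]$ for an even operator of the form
$$
h_\Psi=W+\sum_{j=1}^nU^j\partial_j\,,\qquad W,U^j\in\mathrm{End}(C_\bullet(V))[[t_0,\ldots,t_n]]\,.
$$
\end{proposition}

\begin{proof}
The coefficients in \eqref{pol} commute with $L_m$, so it suffices to treat monomials. For these, define recursively
\begin{equation}\label{rec}
h_{m_{(j)}}=-\partial_j\,,\qquad h_{A\cup B}=K(A,B)+i_Ah_B+i_Bh_A-i_{B_A}\,.
\end{equation}
These operators have the stated form, and $[L_m,-\partial_j]=L_{m_{(j)}}$. Suppose that the claim holds for monomials $A$ and $B$. Both are cocycles, so $i_A$ and $i_B$ commute with $L_m$ by \eqref{contr}. Moreover, $[L_m,i_{B_A}]=i_{[A,B]}$ by \eqref{contr} and \eqref{exact}. Hence $[L_m,h_{A\cup B}]$ is the right-hand side of \eqref{prod}, which equals $L_{A\cup B}$.
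\end{proof}

Now let $\tilde m$ be the inner deformation \eqref{flow}. Apply Proposition \ref{null} to $\tilde m$ and put $\nabla=\partial_0+h_\Psi$. Then
\begin{equation}\label{flat}
[L_{\tilde m},\nabla]=-L_{\tilde m_{(0)}}+L_{\Psi[\tilde m]}=0\,.
\end{equation}
Since $h_\Psi$ does not involve $\partial_0$, the equation $\nabla\tilde\alpha=0$ expresses each Taylor coefficient of $\tilde\alpha$ in $t_0$ through the preceding ones. So it has exactly one solution $\tilde\alpha$ with any given initial value $\alpha\in C_\bullet(V,m)$. By \eqref{flat}, $L_{\tilde m}\tilde\alpha$ is again a solution, and its initial value is $L_m\alpha$. Uniqueness shows that $\alpha\mapsto\tilde\alpha$ is a chain map. Its extension $\sum t_0^r\alpha_r\mapsto\sum t_0^r\tilde\alpha_r$ is the identity modulo $t_0$ and is therefore invertible. This proves the theorem of Sharapov and Skvortsov in the following form.

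\begin{theorem}\label{main}
For every inner deformation $\tilde m$ of a family of $A_\infty$-structures $m$, there is a $k[[t_0]]$-linear isomorphism of complexes
$$
C_\bullet(V,m)[[t_0]]\longrightarrow C_\bullet(V,\tilde m)
$$
that is the identity modulo $t_0$. In particular, every cycle $\alpha$ of $C_\bullet(V,m)$ is the value at $t_0=0$ of a cycle $\tilde\alpha$ of $C_\bullet(V,\tilde m)$, and $HH_\bullet(V,\tilde m)\cong HH_\bullet(V,m)[[t_0]]$.
\end{theorem}

\begin{example}
For $\Psi[m]=m_{(1)}\cup m_{(2)}$, one step of \eqref{rec} gives the equation
$$
\tilde\alpha_{(0)}=i_{\tilde m_{(1)}}\tilde\alpha_{(2)}+i_{\tilde m_{(2)}}\tilde\alpha_{(1)}+\big(i_{\tilde m_{(12)}}-K(\tilde m_{(1)},\tilde m_{(2)})\big)\tilde\alpha\,,
$$
where $\tilde m_{(12)}=\partial_1\partial_2\tilde m$. In the corresponding formula of \cite[Sec.~7]{SS22}, the place of $K$ is taken by the difference of two homotopies of the Cartan calculus.
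\end{example}

The dual complex $C^\bullet(V,m)$ is the space $\mathrm{Hom}(C_\bullet(V),k)[[t_1,\ldots,t_n]]$ with differential $S\mapsto SL_m$.

\begin{theorem}\label{dual}
For every inner deformation $\tilde m$ of $m$, there is a $k[[t_0]]$-linear isomorphism of complexes $C^\bullet(V,m)[[t_0]]\to C^\bullet(V,\tilde m)$ that is the identity modulo $t_0$. In particular, every cocycle of $C^\bullet(V,m)$ extends to a cocycle of $C^\bullet(V,\tilde m)$.
\end{theorem}

\begin{proof}
Eq.~\eqref{flat} was derived from identities in $\mathrm{End}(C_\bullet(V))[[t_0,\ldots,t_n]]$ and from the rule $\partial_jP-P\partial_j=P_{(j)}$ for elements $P$ of that algebra. All of these hold for the right action on cochains given by $S\mapsto SP$ and $S\partial_j=-S_{(j)}$. Thus \eqref{flat} holds for this action too, and the preceding argument applies to the equation $\tilde S\nabla=0$, that is, $\tilde S_{(0)}=\tilde Sh_\Psi$.
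\end{proof}

\begin{remark}
Only the cohomology class of the generator matters. If $\tilde m$ is any family with $\tilde m_{(0)}=\Psi[\tilde m]+\delta X$, then by \eqref{Lie} both theorems hold with $h_\Psi+L_X$ in place of $h_\Psi$. In view of \eqref{exact}, this includes generators that contain Gerstenhaber brackets of cup polynomials. Similarly, if $\Psi[m]=\delta X$, then $h_\Psi-L_X$ commutes with $L_m$ and so acts on $HH_\bullet(V,m)$, which recovers \cite[Th.~7.2]{SS22}.
\end{remark}

\end{document}
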